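# A short proof of the Khanh–Zampieri hypoellipticity theorem for the ∂̄-Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanh and Zampieri proved local hypoellipticity of the ∂̄-Neumann problem under three assumptions: a compactness estimate, subelliptic estimates off a curve, and a multiplier condition on the defining function. We give a short direct proof. We choose one complex-valued cutoff function whose commutator with $\bar\partial+\bar\partial^*$ gains a fraction of a derivative, and argue by induction on its powers.

## 1. The theorem

Let $\Omega\subset\mathbb C^n$ be a domain given near $0\in b\Omega$ by $r<0$, where $r$ is smooth and real and $dr\neq0$. Write $z=(z',z_n)$. On sums of $(0,j)$-forms of all degrees, put
$$D=\bar\partial+\bar\partial^*,\qquad \operatorname{Dom}D=\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*,\qquad G(v)=\|v\|+\|Dv\|,$$
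where $\|\cdot\|$ is the $L^2$ norm. For a form of pure degree, $\|Dv\|^2=\|\bar\partial v\|^2+\|\bar\partial^*v\|^2$ is the usual energy. Let $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$.

Fix $1\le q\le n$. A *test form in $U$* is a $(0,q)$-form in $\operatorname{Dom}\bar\partial^*$ with coefficients in $C_c^\infty(U\cap\overline\Omega)$. Following Kohn [K1], a smooth function $g$ is a *subelliptic multiplier at $p$* if, for some $\varepsilon,C>0$,
$$\|gv\|_{H^\varepsilon(\Omega)}\le C\,G(v)$$
for all test forms in some neighborhood of $p$. One can equivalently use the tangential Sobolev norm here, and only that version is needed below.

**Theorem.** *Suppose that, for some neighborhood $U$ of $0$:*

*(i) for each $\eta>0$ there is $C_\eta$ such that $\|v\|\le\eta\,G(v)+C_\eta\|v\|_{H^{-1}(\Omega)}$ for all test forms in $U$;*

*(ii) a subelliptic estimate holds (that is, $1$ is a subelliptic multiplier) at each point of $U\cap b\Omega$ with $z'\ne0$;*

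*(iii) $r_{z_1},\dots,r_{z_{n-1}}$ are subelliptic multipliers at $0$.*

*Then, after shrinking $U$, the following holds for all open sets $V\Subset W\Subset U$ and all integers $k\ge0$. If $u\in\operatorname{Dom}\Box$ is a $(0,q)$-form and $\Box u\in H^k(W\cap\Omega)$, then $u,Du\in H^k(V\cap\Omega)$, and*
$$\|u\|_{H^k(V\cap\Omega)}+\|Du\|_{H^k(V\cap\Omega)}\le C\big(\|\Box u\|_{H^k(W\cap\Omega)}+\|u\|_{L^2(W\cap\Omega)}\big)\tag{1}$$
*with $C$ independent of $u$. In particular, $\Box$ is locally hypoelliptic at $0$: if $\Box u$ is smooth up to the boundary near $0$, so is $u$.*

For pseudoconvex $\Omega$, the last assertion is the main theorem of Khanh and Zampieri [KZ, Theorem 1.1]. As they note, it applies to the boundary $2\operatorname{Re}z_n=\exp(-|z'|^{-a})$ for every $a>0$. Kohn's superlogarithmic criterion [K3] covers only $a<1$.

### Earlier proofs

Kohn [K2] proved the analogous result for the boundary operator $\Box_b$. By (ii) and (iii), the complex tangential derivatives of suitable cutoffs are subelliptic multipliers. On $\Omega$ there is a further obstacle, described in [BPZ1, §3]: the commutator with $\bar\partial$ also contains the complex *normal* derivative of the cutoff, which need not be a multiplier. It has been handled in the following ways.

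- Khanh and Zampieri [KZ] decompose forms microlocally and use Kohn's harmonic extension [K3] to reduce to the tangential argument. Elliptic regularization then gives regularity for the system $(\bar\partial,\bar\partial^*,\Delta)$. Finally they complete $\Omega$ to a bounded pseudoconvex domain and recover $N=\Box^{-1}$ from $\bar\partial N$, $\bar\partial^*N$ and Bergman projections in three degrees, by the method of Boas and Straube [BS]. Baracco, Khanh and Zampieri [BKZ] extend the result to superlogarithmic hypotheses.
- Baracco, Pinton and Zampieri [BPZ2] prove a general criterion in which the gradient and the Levi form of the cutoffs are multipliers. They use a microlocal weighted estimate on $b\Omega$, transfer it to $\Omega$ by the technique of [BKZ], and again pass through the canonical solution operators.
- Fassina [F] avoids the harmonic extension by developing a weighted Kohn–Hörmander–Morrey formula twisted by a pseudodifferential operator.

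These later papers also treat other hypotheses, which we do not consider.

### What is new

We remove the obstacle by changing the cutoff. A real cutoff $\chi$ is replaced by
$$\zeta=\chi-r\,\frac{\chi_{\bar z_n}}{r_{\bar z_n}}.$$
Now *every* coefficient of $\bar\partial\zeta$ is a subelliptic multiplier, so the equation $\Box u=f$ can be localized directly.

The proof needs no boundary complex, microlocal decomposition, extension operator, weighted or twisted estimate, elliptic regularization, or Bergman projection. It also gives slightly more than [KZ]. Pseudoconvexity is not used, the hypotheses are needed only in degree $q$, and (1) is a local estimate for $\Box$ itself with no loss of derivatives.

The individual devices have precedents. Correcting a function by a multiple of $r$ is the classical first step in extending CR functions [H2, §2.3]. The induction using multipliers is Kohn's idea [K2]. The ellipticity of the normal component is used for the same purpose in [F]. Lemma 3 is a version of the Kohn–Nirenberg argument [KN].

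Section 2 contains standard tools, with proofs. The new argument is in Sections 3 and 4.

## 2. Standard tools

Take the forms $d\bar z_J$ to be orthonormal. Let $e_j=d\bar z_j\wedge{}$ and let $\iota_j$ be its pointwise adjoint. Apart from elementary facts about Sobolev spaces, we use only the following two textbook facts ([H1, Proposition 2.1.1], [S, Chapter 2]).

- $D$ acts by the differential expression $\sum_j(e_j\partial_{\bar z_j}-\iota_j\partial_{z_j})$, whose square is $-\Delta/4$. A form $v$ with coefficients in $C_c^\infty(U\cap\overline\Omega)$ lies in $\operatorname{Dom}D$ exactly when it satisfies the *boundary condition*
$$\nu v=0\ \text{ on }b\Omega,\qquad\text{where }\ \nu=\sum_jr_{z_j}\iota_j .$$
- (Density.) If $v\in\operatorname{Dom}D$ has pure degree and $\psi\in C_c^\infty(U)$, then $\psi v$ is a limit in the norm $G$ of such smooth forms of the same degree.

### A boundary chart

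Choose coordinates $(x,\rho)\in\mathbb R^{2n-1}\times\mathbb R$ near $0$, where $\rho$ is the signed distance to $b\Omega$. Choose an orthonormal frame $\omega_1,\dots,\omega_n$ of $(0,1)$-forms with $\omega_n=2\bar\partial\rho$.

Represent a form by its coefficients $v_J$ in the frame $\omega_J$, multiplied by the square root of the volume density. The inner product becomes that of $L^2(dx\,d\rho)$ on the half-space $\{\rho<0\}$. The boundary condition says that $v_J=0$ at $\rho=0$ whenever $n\in J$. Moreover,
$$D=\sigma\partial_\rho+T,\qquad T=a_0+\sum_{l=1}^{2n-1}a_l\partial_{x_l},\tag{2}$$
where the $a_l$ are smooth matrices. The matrix $\sigma=[D,\rho]=\frac12\big(\omega_n\wedge{}-(\omega_n\wedge{})^*\big)$ is *constant*, and it is invertible because $\sigma^2=-\frac14$.

Shrink $U$ so that it is relatively compact in the chart, the estimates in (iii) hold for all test forms in $U$, and one of $r_{z_1},\dots,r_{z_n}$ has no zero in $U$. Cut off the $a_l$ outside $U$, so that (2) is defined on the whole half-space with $a_l\in C_c^\infty(\mathbb R^{2n})$.

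Let $E$ be the closure, in the norm $G$, of the smooth compactly supported forms on the closed half-space that satisfy the boundary condition. Define $E^q\subset E$ in the same way using only forms of degree $q$. Both spaces are stable under multiplication by $C_c^\infty(U)$. By approximation,
$$(Dv,\phi)=(v,D\phi)\quad\text{if }v,\phi\in E\text{ and }v\text{ has compact support in }U.\tag{3}$$

Let $\hat v(\xi,\rho)$ be the Fourier transform in $x$, and let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For real $s$ define the tangential norms, possibly infinite,
$$\|v\|_s=\|\langle\xi\rangle^s\hat v\|,\qquad G_s(v)=\|v\|_s+\|Dv\|_s .$$
Multiplication by a smooth compactly supported matrix is bounded in each $\|\cdot\|_s$. For forms supported in $U$ we have $\|v\|_s\le C\|v\|_{H^s(\Omega)}$ when $s\geq0$, and $\|v\|_{H^{-1}(\Omega)}\le C\|v\|_{-1}$. Hence (i)–(iii) hold with tangential norms.

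### Commutators

For $R\ge1$, let $\Lambda^s$ be the Fourier multiplier in $x$ with symbol $\lambda(\xi)^s$, where
$$\lambda(\xi)=\min(\langle\xi\rangle,R).$$
It is bounded and self-adjoint on $L^2$, with inverse $\Lambda^{-s}$. For $v\in L^2$ we have $\|\Lambda^sv\|\to\|v\|_s$ as $R\to\infty$. The truncation lets us work with forms not yet known to be regular. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $R$ and of the forms involved.

**Lemma 1.** *For a function or matrix $a\in C_c^\infty(\mathbb R^{2n})$ and real $s,t$,*
$$\|(\Lambda^sa\Lambda^{-s}-a)v\|_{t+1}\lesssim\|v\|_t,\qquad \|(\Lambda^sD\Lambda^{-s}-D)v\|\lesssim\|v\|.$$

*Proof.* On the Fourier side, the first operator has kernel a constant times
$$\hat a(\xi-\xi',\rho)\,\big[(\lambda(\xi)/\lambda(\xi'))^s-1\big].$$
The ratio $\lambda(\xi)/\lambda(\xi')$ lies between $1$ and $\langle\xi\rangle/\langle\xi'\rangle$. By the mean value theorem and Peetre's inequality, the bracket is therefore $O(\langle\xi'\rangle^{-1}\langle\xi-\xi'\rangle^{|s-1|+1})$. After multiplication by $\langle\xi\rangle^{t+1}\langle\xi'\rangle^{-t}$, the kernel is bounded by a rapidly decreasing function of $\xi-\xi'$, uniformly in $\rho$ and $R$. Young's inequality gives the first estimate.

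The second estimate follows from the first, with $t=-1$, and from (2), since $\Lambda^s$ commutes with $\sigma\partial_\rho$ and $\partial_{x_l}$. ∎

In particular,
$$G(\Lambda^sv)\lesssim\|\Lambda^sv\|+\|\Lambda^sDv\|.\tag{4}$$
The operator $\Lambda^s$ acts on each coefficient separately and preserves $H^1$ and $H_0^1$. Together with (4), this shows that it preserves $E$ and $E^q$.

### Gaining derivatives

Let $F$ be $E$ or $E^q$, and let $0<\varepsilon\le1$. Say that a function or matrix $M\in C_c^\infty(U)$ *gains $\varepsilon$ on $F$* if $\|Mv\|_\varepsilon\lesssim G(v)$ for $v\in F$. It suffices to check this for smooth $v$.

**Lemma 2.**

*(a) If $M$ gains $\varepsilon$ on $F$, then $\|Mv\|_{s+\varepsilon}\lesssim G_s(v)$ for $v\in F$ and each real $s$.*

*(b) If a function $g$ gains $\varepsilon$ on $F$, so does $\bar g$.*

*(c) If $Mv=0$ on $b\Omega$ for every smooth $v$ satisfying the boundary condition, then $M$ gains $1$ on $E$.*

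*Proof.* (a) By Lemma 1 and (4),
$$\|\Lambda^sMv\|_\varepsilon\lesssim\|M\Lambda^sv\|_\varepsilon+\|\Lambda^sv\|\lesssim\|\Lambda^sv\|+\|\Lambda^sDv\|.$$
Let $R\to\infty$ and use Fatou's lemma.

(b) By Lemma 1, $\|\Lambda^\varepsilon gv\|=\|g\Lambda^\varepsilon v\|+O(\|v\|)$, and likewise for $\bar g$. Since $|g|=|\bar g|$, the claim follows on letting $R\to\infty$.

(c) Work in Euclidean coordinates, with $v$ smooth and $w=Mv$. The operator $P=[\Delta,M]$ has order one. Since $w=0$ on $b\Omega$, we can integrate by parts without boundary terms:
$$\|\nabla w\|^2=-(M\Delta v+Pv,w)=4(Dv,D(M^*w))-(v,P^*w)\lesssim G(v)\|w\|_{H^1}.$$
Hence $\|w\|_{H^1}\lesssim G(v)$. ∎

The next lemma is the only place where (i) is used.

**Lemma 3.** *Let $s\ge0$ and $\psi\in C_c^\infty(U)$. Suppose that $v\in E^q$, that $\psi v=v$, and that*
$$|(Dv,D\phi)|\le B\,G_{-s}(\phi)\qquad\text{for all }\phi\in E^q.$$
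*Then $G_s(v)\lesssim B+\|v\|$.*

*Proof.* Put $w=\Lambda^sv$ and $\phi=\Lambda^sw$. By Lemma 1,
$$G_{-s}(\phi)\le\|w\|+\|\Lambda^{-s}D\Lambda^sw\|\lesssim G(w)$$
and
$$(Dv,D\phi)=(\Lambda^sD\Lambda^{-s}w,\ \Lambda^{-s}D\Lambda^sw)=\|Dw\|^2+O(\|w\|\,G(w)).$$
Thus $G(w)^2\lesssim(B+\|w\|)\,G(w)$, that is,
$$G(w)\lesssim B+\|w\|.\tag{5}$$

Since $w=\Lambda^s\psi\Lambda^{-s}w$, Lemma 1 gives $\|w-\psi w\|\lesssim\|w\|_{-1}$. Applying (i) to $\psi w$, we obtain for each $\eta>0$
$$\|w\|\le\eta\,G(w)+C'_\eta\|w\|_{-1}.$$
Splitting frequencies at $\langle\xi\rangle=\tau\geq1$ gives $\|w\|_{-1}\le\tau^{-1}\|w\|+\tau^s\|v\|$. Take $\eta$ small and then $\tau$ large, both independent of $R$. Then (5) yields $G(w)\lesssim B+\|v\|$.

By Lemma 1, $\|\Lambda^sv\|+\|\Lambda^sDv\|\lesssim G(w)$. Let $R\to\infty$. ∎

## 3. The cutoff

This section is the only place where (ii) and (iii) are used.

**Lemma 4.** *Given $V\Subset W\Subset U$, there is a complex-valued $\zeta\in C_c^\infty(W)$, equal to $1$ on $V$, such that*
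$$[D,\zeta]=M+\beta\nu,$$
*where $\beta\in C_c^\infty(W)$ and both $M$ and $M^*$ gain some $\varepsilon>0$ on $E^q$.*

*Proof.* Let $I$ be the vector space of functions in $C_c^\infty(U)$ that gain some positive amount on $E^q$. By Lemma 2(b), it is closed under conjugation. For $h\in C_c^\infty(U)$, it contains:

- $hr$, and more generally every function in $C_c^\infty(U)$ vanishing on $b\Omega$, by Lemma 2(c);
- $hr_{z_j}$ and $hr_{\bar z_j}$ for $j<n$, by (iii) and conjugation;
- $h$ itself if $h$ vanishes near $\{z'=0\}$, by (ii), the first item and a finite partition of unity.

It suffices to make $M$ a combination of the $e_j$ and $\iota_j$ with coefficients in $I$, since $M^*$ then has the same form.

Choose $\chi\in C_c^\infty(W)$ equal to $1$ on $V$ and independent of $z'$ near $\{z'=0\}$. For example, take $\chi(z)=\chi_0(\theta(z')z',z_n)$, where $\chi_0\in C_c^\infty(W)$ equals $1$ near $\overline V$, and the smooth function $0\le\theta\le1$ vanishes near $0$ and equals $1$ outside a sufficiently small ball. Then $\chi_{z_j},\chi_{\bar z_j}\in I$ for $j<n$.

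If some $r_{z_j}$ with $j<n$ has no zero in $U$, then $I=C_c^\infty(U)$, and we take $\zeta=\chi$ and $\beta=0$. Otherwise $r_{z_n}$ has no zero in $U$, and we put
$$h=\chi_{\bar z_n}/r_{\bar z_n},\qquad\zeta=\chi-rh,\qquad\beta=-\zeta_{z_n}/r_{z_n}.$$
Then $\zeta=1$ on $V$, and the following derivatives, where $j<n$, all lie in $I$:
$$\zeta_{\bar z_n}=-rh_{\bar z_n},\qquad \zeta_{z_j}=\chi_{z_j}-hr_{z_j}-rh_{z_j},\qquad \zeta_{\bar z_j}=\chi_{\bar z_j}-hr_{\bar z_j}-rh_{\bar z_j}.$$
Therefore
$$M=[D,\zeta]-\beta\nu=\sum_{j\le n}\zeta_{\bar z_j}e_j-\sum_{j<n}(\zeta_{z_j}+\beta r_{z_j})\,\iota_j$$
has coefficients in $I$. ∎

Write $K=[D,\zeta]$. By Lemma 2(c), $\beta\nu$ gains $1$ on $E$. Lemma 2(a) now gives, for each real $s$,
$$\|Kv\|_{s+\varepsilon}\lesssim G_s(v)\qquad(v\in E^q).\tag{6}$$
For $w\in E$ of *arbitrary* degree and $\phi\in E^q$, we move $M$ onto $\phi$ and obtain
$$|(Kw,\phi)|\le\|w\|_s\|M^*\phi\|_{-s}+\|\beta\nu w\|_{s+\varepsilon}\|\phi\|_{-s-\varepsilon}\lesssim G_s(w)\,G_{-s-\varepsilon}(\phi).\tag{7}$$
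This is why no hypothesis is needed in degrees $q\pm1$.

## 4. Proof of the theorem

Let $f=\Box u$ and $A=\|f\|_{H^k(W\cap\Omega)}+\|u\|_{L^2(W\cap\Omega)}$. Take $\zeta$ and $\varepsilon$ from Lemma 4, decreasing $\varepsilon$ so that $1/\varepsilon$ is an integer.

Since $u\in\operatorname{Dom}\Box$, both $u$ and $Du$ lie in $\operatorname{Dom}D$, and $D(Du)=f$. By density, $\zeta^mu\in E^q$ and $\zeta^mDu\in E$ for every integer $m\ge1$. The product rule gives
$$D(\zeta^mu)=\zeta^mDu+mK\zeta^{m-1}u,\qquad D(\zeta^mDu)=\zeta^mf+mK\zeta^{m-1}Du.\tag{8}$$

We prove by induction that
$$\|\zeta^mu\|_s+\|\zeta^mDu\|_s\lesssim A\tag{9}$$
for $(m,s)=(1,0),(3,\varepsilon),(5,2\varepsilon),\dots$, up to $s=k$.

**The case $(1,0)$.** Since $\big|\nabla|\zeta|^2\big|\lesssim|\zeta|$,
$$\|\zeta Du\|^2=\big(D(|\zeta|^2Du),u\big)\lesssim(\|\zeta f\|+\|\zeta Du\|)\,\|u\|_{L^2(W\cap\Omega)}.$$
Hence $\|\zeta u\|+\|\zeta Du\|\lesssim A$.

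**The induction step.** Assume (9), and let $t=s+\varepsilon\le k$. Put
$$v_1=\zeta^{m+1}u,\qquad v_2=\zeta^{m+1}Du,\qquad v=\zeta^{m+2}u.$$
By (8) and (9), $G_s(v_1)+G_s(v_2)\lesssim A$. By (8) and (3), for $\phi\in E^q$,
$$(Dv,D\phi)=(\zeta^{m+2}f,\phi)+(m+2)(Kv_1,D\phi)+(m+2)(Kv_2,\phi).$$
Each term on the right is $O(A\,G_{-t}(\phi))$: the first because $t\le k$, the second by (6), and the third by (7). Lemma 3 gives $G_t(v)\lesssim A$. By (6) again,
$$\|\zeta^{m+2}Du\|_t=\|Dv-(m+2)Kv_1\|_t\lesssim A.$$
This proves (9) for $(m+2,t)$.

**Normal derivatives.** Since $\zeta=1$ on $V$, the case $s=k$ of (9) bounds all $x$-derivatives of $u$ and $Du$ of order at most $k$ in $L^2(V\cap\Omega)$. By (2),
$$\partial_\rho u=\sigma^{-1}(Du-Tu),\qquad\partial_\rho(Du)=\sigma^{-1}(f-T(Du)).$$
Differentiate these identities and argue by induction on $j$. This bounds $\partial_x^\alpha\partial_\rho^ju$ and $\partial_x^\alpha\partial_\rho^jDu$ in $L^2(V\cap\Omega)$ by a constant times $A$ whenever $|\alpha|+j\le k$, which is (1).

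Finally, if $f$ is smooth up to the boundary near $0$, we can use the same neighborhoods $V\Subset W$ of $0$ for every $k$. By Sobolev embedding, $u$ is smooth up to the boundary near $0$. ∎
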